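\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\title{Connecting Overlapping Clusters within Minor-Closed Classes: Ladders Are the Threshold}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Connecting Overlapping Clusters within Minor-Closed Classes}
\authorrunning{Claude}
\Copyright{Claude}

\theoremstyle{plain}
\newtheorem{observation}{Observation}
\Crefname{observation}{Observation}{Observations}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\tdt}{\mathrm{td}_2}

\begin{document}
\maketitle

\begin{abstract}
A \emph{support} of a family of possibly overlapping clusters is a graph in which every cluster induces a connected subgraph. Finding a planar support is the overlapping counterpart of the augmentation problem that underlies c-planarity testing. Supports that are trees or cacti can be found in polynomial time, while asking for a planar support, or for one of tree-width~$3$, is NP-hard. Two cases in between were left open: tree-width~$2$ [Conitzer, Derryberry, and Sandholm, AAAI'04; Gottlob and Greco, EC'07] and outerplanarity [Buchin, van Kreveld, Meijer, Speckmann, and Verbeek, GD'09].

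We show that both cases are NP-complete. In fact, deciding the existence of a support in $\G$ is NP-complete for \emph{every} proper minor-closed class $\G$ that contains all ladders, i.e., all $2\times n$ grids. Ladders are the exact threshold: every minor-closed class that misses a ladder is contained in a proper minor-closed class for which the problem can be solved in polynomial time.
\end{abstract}

\section{Introduction}

A drawing of clustered data should show each cluster as one connected region. When any two clusters are disjoint or nested, this requirement leads to the {\sc C-Planarity Testing} problem of Feng, Cohen, and Eades~\cite{fce}. Its combinatorial core is an augmentation problem: add edges to the underlying graph so that all clusters become connected and the graph stays planar~\cite{fce,df}. Da~Lozzo, Eppstein, Goodrich, and Gupta~\cite{degg} solved this problem for embedded instances whose dual has bounded carving-width. They also reduced the general case to instances whose underlying graph is a tree, so a bound on the tree-width of the \emph{input} graph gives no advantage. By now, {\sc C-Planarity Testing} is known to be polynomial-time solvable in general~\cite{ft,bfr}.

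Clusters that arise in practice often overlap~\cite{dgl,ac}, and for them the augmentation problem is much less understood. A \emph{cluster system}, or hypergraph, is a pair $\cS=(V,\cC)$, where $\cC$ is a family of non-empty subsets of $V$, called \emph{clusters}. A \emph{support} of $\cS$ is a graph with vertex set $V$ in which every cluster induces a connected subgraph. An underlying graph needs no separate mention, as its edges are clusters of size two. For a graph class $\G$, the {\sc $\G$-Support} problem asks whether a given cluster system has a support in $\G$.

Planar supports correspond to drawings of hypergraphs as subdivisions of the plane~\cite{jp,kks}, and Johnson and Pollak~\cite{jp} proved that finding them is NP-hard. Polynomial-time algorithms exist for paths and cycles~\cite{bl}, trees~\cite{ty}, trees with degree bounds~\cite{bkmsv}, and cacti~\cite{bcps}. Buchin \emph{et al.}~\cite{bkmsv} extended the hardness to $2$-outerplanar graphs and asked about outerplanar ones. Their question has been answered for cluster systems closed under intersections and differences~\cite{bcps}, and with the number of clusters as a parameter~\cite{twins}. Supports of small tree-width arose independently in combinatorial auctions, where they are called \emph{item graphs} and make winner determination tractable. Conitzer, Derryberry, and Sandholm~\cite{cds} asked how to construct them. Gottlob and Greco~\cite{gg} proved NP-hardness for tree-width~$3$ and left tree-width~$2$ open.

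\subparagraph{Motivations and contributions.}
The results above treat one class at a time. We ask, for all minor-closed classes at once, which restrictions on the \emph{augmented} graph allow clusters to be connected efficiently. A \emph{ladder} is a $2\times n$ grid, and a class is \emph{proper} if it does not contain all graphs. In \cref{se:ladders,se:general}, we prove the following.

\begin{theorem}\label{th:main}
Let $\G$ be a proper minor-closed class that contains all ladders. Then, {\sc $\G$-Support} is NP-complete. Unless the Exponential Time Hypothesis fails, it cannot be solved in $2^{o(n+c)}$ time on systems with $n$ vertices and $c$ clusters.
\end{theorem}

\Cref{th:main} settles the outerplanar case and the case of tree-width~$2$, both of which, to the best of our knowledge, were still open. It also includes the hardness results of~\cite{jp,bkmsv,gg} quoted above. For tree-width~$2$, and for many other classes, we show that clusters of size at most six suffice (\cref{th:small}).

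The hypothesis on ladders cannot be dropped. Huynh \emph{et al.}~\cite{ladder} proved that graphs excluding a ladder as a minor have bounded \emph{$2$-treedepth}, a parameter that we recall in \cref{se:prelim}. In \cref{se:algorithm}, we give an algorithm for this parameter.

\begin{theorem}\label{th:algorithm}
Given a system with $n$ vertices and $c\geq1$ clusters and an integer $k\geq1$, we can construct a support of $2$-treedepth at most $k$, or report that none exists, in $n^{O(k)}c$ time.
\end{theorem}

\begin{corollary}\label{co:threshold}
Assume $\mathrm P\neq\mathrm{NP}$. A minor-closed class is contained in a proper minor-closed class $\G$ for which {\sc $\G$-Support} is polynomial-time solvable if and only if it does not contain all ladders.
\end{corollary}

Our reductions exploit vertices that can be placed in one of two distant parts of a support and that are useful in both. Van Bevern \emph{et al.}~\cite{twins} observed a related phenomenon: a seemingly redundant twin of a vertex may be indispensable for a planar support. As in the theorem of Lewis and Yannakakis on vertex deletion~\cite{ly}, we handle an unknown class by building the gadgets from its extremal members. The algorithm extends the decomposition at articulation vertices of Brandes \emph{et al.}~\cite{bcps}.

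\section{Definitions and Preliminaries}\label{se:prelim}

We first fix the notation, and then introduce the gadget shared by all our reductions.

\subparagraph{Graphs and minors.}
Graphs are finite and simple. A \emph{model} of $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint, connected sets of vertices of $G$, called \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. If a model exists, then $H$ is a \emph{minor} of $G$. We write $K_a+G$ for the graph obtained from $G$ by adding $a$ vertices, each adjacent to all other vertices. To \emph{glue} two graphs along an edge means to identify an edge of one with an edge of the other, keeping that edge. The \emph{blocks} of a graph are its maximal $2$-connected subgraphs, its bridges, and its isolated vertices.

A proper minor-closed class misses some complete graph. Membership in a fixed minor-closed class $\G$ can be tested in polynomial time~\cite{rs13,rs20}, so {\sc $\G$-Support} is in NP. To \emph{force} an edge $uv$ means to add the cluster $\{u,v\}$; every support contains all forced edges.

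\subparagraph{Universal outerplanar graphs.}
Let $T_0$ be a single edge, called the \emph{root edge}, which is also its only \emph{terminal edge}. We obtain $T_{d+1}$ by gluing a triangle to each terminal edge of $T_d$; the new edges are the terminal edges of $T_{d+1}$. Thus, $T_d$ is outerplanar, and its $2^d$ terminal edges form a Hamiltonian \emph{terminal path} between the two \emph{root vertices}, the ends of the root edge. Each edge of $T_d$ \emph{spans} the subpath of the terminal path between its ends. Equivalently, $T_{d+1}$ arises from two copies of $T_d$ by identifying one root vertex of each and joining the other two by a new root edge.

For $m\geq3$, let $T^m_d$ be obtained by gluing a copy of $K_m$ to each terminal edge of $T_d$. Note that $T_d^3=T_{d+1}$.

\begin{lemma}\label{le:universal}
Let $G$ be obtained from a $2$-connected maximal outerplanar graph $O$ by gluing copies of $K_m$ to distinct edges of its outer cycle, leaving at least one such edge free. Then, $G$ is a minor of $T_d^m$ for all sufficiently large $d$. In particular, every outerplanar graph is a minor of some $T_d$.
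\end{lemma}

\begin{proof}
Take a free outer edge as the root edge, and add the triangles of $O$ in order of distance from it. This realizes $O$ as a subgraph of $T_d$, for any $d$ that is at least the number of triangles. The other outer edges of $O$ span internally disjoint subpaths whose internal vertices are not in $O$. For each such edge that carries a clique, contract the spanned subpath to one of its edges. The copy of $K_m$ on that terminal edge is then glued to the edge of $O$.
\end{proof}

\subparagraph{2-treedepth.}
The \emph{$2$-treedepth} $\tdt(G)$ is $0$ if $G$ has no vertices. If $G$ has several blocks, it is the maximum of $\tdt(B)$ over its blocks $B$. If $G$ is a single block, it is $1+\min_w \tdt(G-w)$. For example, forests have $2$-treedepth at most $2$, and $\tdt(K_n)=n$.

The parameter does not increase when taking minors. This follows by induction, since each block of a minor of $G$ is a minor of a block of $G$, and each non-empty minor of $G$ becomes a minor of $G-w$ after deleting a suitable vertex. Consequently, $\tdt(K_1+G)\leq 1+\tdt(G)$.

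\begin{theorem}[\cite{ladder}]\label{th:ladder}
For every ladder $L$, there is a $k$ such that every graph with no $L$ minor has $2$-treedepth at most $k$.
\end{theorem}

\subsection{Helpers and Slots}

An instance of {\sc Two-Sided Hitting} consists of a set $X$ and of two families of non-empty subsets of $X$, the \emph{left sets} and the \emph{right sets}. A left set and a right set are regarded as distinct even if they have the same elements. The instance is \emph{positive} if some $X_L\subseteq X$ meets every left set while $X\setminus X_L$ meets every right set; otherwise it is \emph{negative}. We only use instances of the following form.
\begin{itemize}
\item The set $X$ is partitioned into triples $\{u_i,v_i,u'_i\}$, and the left sets are the sets $\{u_i,v_i\}$ and $\{v_i,u'_i\}$.
\item The right sets are pairwise disjoint and have size at most three.
\end{itemize}

\begin{lemma}\label{le:hitting}
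There is a polynomial-time reduction from {\sc 3-Sat} to instances of this form whose size is linear in the size of the formula. Every positive instance has a solution $X_L$ that contains exactly one element of each left set.
\end{lemma}

\begin{proof}
As in~\cite{tovey}, replace the occurrences of each variable by new variables, tied together by a cycle of implications. Each new variable occurs three times, with both signs. After renaming, variable $y_i$ has two positive occurrences $u_i,u'_i$ and one negative occurrence $v_i$. The right sets are the clauses, viewed as sets of occurrences.

Given a satisfying assignment, the set $X_L$ of false occurrences is a solution. Given a solution $X_L$, let $y_i$ be true if and only if $v_i\in X_L$. Then, every occurrence outside $X_L$ is true, so every clause is satisfied. For the last claim, remove $u_i$ and $u_i'$ from a solution whenever it contains $v_i$.
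\end{proof}

For a positive instance, we fix such a solution $X_L$. We \emph{assign} to each left set its element in $X_L$, and to each right set one of its elements outside $X_L$. An element assigned to some set is then assigned to all sets on that side that contain it, and there are at most two of them.

In each reduction, the elements of $X$ become vertices, called \emph{helpers}. Each left or right set $\sigma$ gets a clique $Z_\sigma$ of $m-1$ new vertices with forced edges, called its \emph{slot}; the constant $m\geq3$ will depend on $\G$. In a support, the slot $Z_\sigma$ is \emph{served} if some helper in $\sigma$ has a neighbor in $Z_\sigma$. A helper is \emph{shared} if it has a neighbor in a left slot and a neighbor in a right slot.

\begin{lemma}\label{le:alternative}
If the instance is negative, then every support has an unserved slot or a shared helper.
\end{lemma}

\begin{proof}
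Otherwise, the helpers with a neighbor in some left slot form a solution $X_L$.
\end{proof}

Our task is to make both outcomes of \cref{le:alternative} incompatible with $\G$. This is easiest for classes closed under gluing. These include the planar graphs, the graphs of tree-width at most $k$ for $k\geq2$, and the $K_t$-minor-free graphs for $t\geq4$.

\begin{theorem}\label{th:small}
Let $\G$ be a proper minor-closed class that contains $K_3$ and is closed under gluing along an edge. Then, {\sc $\G$-Support} is NP-complete, even if all clusters have size at most six.
\end{theorem}

\begin{proof}
Let $m$ be maximum with $K_m\in\G$. Let $J_r$ consist of $K_m$ and a vertex $q$ adjacent to $r$ of its vertices. Since $J_2\in\G$ and $J_m=K_{m+1}\notin\G$, there is an $r$ with $2\leq r<m$, $J_r\in\G$, and $J_{r+1}\notin\G$. In $J_r$, choose two neighbors $p',q'$ of $q$ and a vertex $p\neq q$ not adjacent to $q$.

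Take $J_r$, with its edges forced, together with the helpers and the slots. For each set $\sigma$, choose $z_\sigma\in Z_\sigma$, and force the edge $z_\sigma p$ if $\sigma$ is left and the edge $z_\sigma q$ if $\sigma$ is right. For each $z\in Z_\sigma$, add the clusters
\[
\{p',q\}\cup\sigma\cup\{z\}\qquad\text{and}\qquad\{p,q'\}\cup\sigma\cup\{z\}.
\]

Suppose that the instance is positive. Join the helpers in $X_L$ to $p$ and $p'$, and the other helpers to $q$ and $q'$. Join every vertex of $Z_\sigma$ to the helper $x$ assigned to $\sigma$. Since $p'q$ and $pq'$ are edges, this gives a support. It arises from $J_r$ by gluing first the triangles $xpp'$ and $xqq'$, then the triangles $z_\sigma xp$ and $z_\sigma xq$, and finally the cliques $Z_\sigma\cup\{x\}$ along the edges $z_\sigma x$. Hence, it belongs to $\G$.

Suppose that the instance is negative, and consider any support. If $Z_\sigma$ is unserved, then each of its vertices has a neighbor in $\{p',q\}$ and one in $\{p,q'\}$. These two sets and the vertices of $Z_\sigma$ form a model of $K_{m+1}$. If a helper is shared, then it lies on a path from $p$ to $q$ with no internal vertex in $J_r$, which gives a $J_{r+1}$ minor. In both cases, the support is not in $\G$.
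\end{proof}

\section{Hardness for Classes Excluding an Outerplanar Graph}\label{se:ladders}

In this section, $\G$ is a minor-closed class that contains all ladders but not all outerplanar graphs. By \cref{le:universal}, we have $T_D\notin\G$ for some $D$. The class may contain little besides ladders, so we arrange all gadgets along one long strip.

\subparagraph{Links.}
A \emph{link} is a graph with four designated vertices $a^-,b^-,a^+,b^+$, called \emph{ports}, that satisfies two conditions. First, $a^-b^-$ and $a^+b^+$ are edges. Second, there are two vertex-disjoint paths, called \emph{lanes}, one from $a^-$ to $a^+$ and one from $b^-$ to $b^+$. We allow $a^-=a^+$ and $b^-=b^+$.

The \emph{rung} $I$ is the link consisting of one edge. For $m\geq3$, the link $W_m$ is the graph $K_m$ with $a^-=a^+$ and $b^-\neq b^+$.

The \emph{product} $LL'$ is the disjoint union of $L$ and $L'$, plus an edge from $a^+$ of $L$ to $a^-$ of $L'$ and an edge from $b^+$ of $L$ to $b^-$ of $L'$. It is a link, with the minus ports of $L$ and the plus ports of $L'$. The powers of $I$ are the ladders.

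A link $L'$ is a \emph{port minor} of $L$ if it has a model in $L$ in which each port of $L$ lies in the branch set of the corresponding port of $L'$. Contracting lanes and joining edges gives the following.

\begin{observation}\label{ob:links}
The rung is a port minor of every link. Replacing the factors of a product by port minors, or omitting some but not all factors, yields a port minor of the product.
\end{observation}

A link has \emph{rank} at least $k$ if it contains a model of $T_k$ in which the branch set of one root vertex contains $a^-$ and $b^-$, and the branch set of the other contains $a^+$ and $b^+$. A link is \emph{repeatable} if all its powers belong to $\G$.

\subparagraph{Choice of the constants.}
The link $I^2$ is repeatable and has rank at least $0$, while no repeatable link has rank at least $D$. Let $M$ be a repeatable link of maximum rank, and let $k$ be its rank.

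Since $W_3$ is a port minor of $I^2$, and hence of $M^2$, the link $MW_3$ is repeatable. Let $m\geq3$ be maximum such that $MW_m$ is repeatable; it exists because $\G$ misses a complete graph.

Let $\mathcal F$ be the set of links, up to isomorphism, that have at most $2|V(M)|+5$ vertices and rank at least $k+1$. This set is finite, and none of its members is repeatable. By \cref{ob:links}, there is an $N$ such that
\begin{equation}\label{eq:N}
(MW_{m+1})^N\notin\G\qquad\text{and}\qquad L^N\notin\G\ \text{ for all }L\in\mathcal F.
\end{equation}

\subparagraph{Segments.}
Given an instance of {\sc Two-Sided Hitting}, we define a cluster system, called a \emph{segment}. It consists of:
\begin{itemize}
\item four ports $a^-,b^-,a^+,b^+$;
\item a copy of $M^2$, called the \emph{middle}, with fixed lanes $A_0$ (between its $a$-ports) and $B_0$;
\item the helpers; and
\item for each set $\sigma$, the slot $Z_\sigma$, two of whose vertices are \emph{distinguished}, and one more vertex $c_\sigma$.
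\end{itemize}
Order the left sets so that $\{u_i,v_i\}$ and $\{v_i,u_i'\}$ are consecutive for each $i$, and order the right sets arbitrarily. We define a path $B$ as follows. It starts at $b^-$. For each left set $\sigma$ in turn, it visits the two distinguished vertices of $Z_\sigma$ and then $c_\sigma$. Next, it traverses $B_0$. For each right set $\sigma$ in turn, it visits $c_\sigma$ and then the two distinguished vertices of $Z_\sigma$. It ends at $b^+$.

We force the edges of $B$, of the middle, and of the slots, as well as $a^-b^-$ and $a^+b^+$. Let
\[
A=\{a^-,a^+\}\cup V(A_0)\cup X,
\]
and let $B_\sigma$ be the vertex set of the component of $B-Z_\sigma$ that contains $c_\sigma$. Note that $B_\sigma$ contains $V(B_0)$, and it contains $c_\tau$ for every set $\tau$ on the side opposite to $\sigma$. We add the cluster $A$ and, for each set $\sigma$ and each $z\in Z_\sigma$, the clusters
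\[
A\cup\{z\}\qquad\text{and}\qquad B_\sigma\cup\sigma\cup\{z\}.
\]
Every support of the segment is a link, as $A$ is connected in it and disjoint from $B$.

\begin{lemma}\label{le:segment-yes}
If the instance is positive, then the segment has a support that is a port minor of a power of $MW_m$.
\end{lemma}

\begin{proof}
Call a helper \emph{idle} if it is assigned to no set. Suppose that there are $\ell$ left sets, $r$ right sets, and $j$ idle helpers. Consider the product
\[
I\,(W_mI)^{\ell}\,I^{j}\,M^2\,(IW_m)^{r}\,I .
\]
Each of $I$, $W_m$, and $M$ is a port minor of $MW_m$, so this product is a port minor of a power of $MW_m$. We turn it into a support by naming its vertices and contracting some edges.

The first and the last rung are $a^-b^-$ and $a^+b^+$, and $M^2$ is the middle. Consider the factor $W_mI$ or $IW_m$ that corresponds to a set $\sigma$. The slot $Z_\sigma$ is $W_m$ minus its $a$-port, and the distinguished vertices are the $b$-ports of $W_m$. The vertex $c_\sigma$ is the $b$-port of $I$. We contract the $a$-ports of $W_m$ and $I$ into one vertex, which is the helper assigned to $\sigma$. If two sets are assigned the same helper, then they are consecutive, and we contract the two resulting vertices as well. In $I^j$, the $a$-ports are the idle helpers, and we contract the $b$-ports into the first vertex of $B_0$.

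The resulting graph contains all forced edges and a path with vertex set $A$. Each $z\in Z_\sigma$ is adjacent to the helper assigned to $\sigma$, which lies in both $A$ and $\sigma$. It remains to show that every $x\in\sigma$ has a neighbor in $B_\sigma$. If $x$ is assigned to a set on the side of $\sigma$, then it is assigned to $\sigma$ and is adjacent to $c_\sigma$. If it is assigned to a set $\tau$ on the opposite side, then it is adjacent to $c_\tau$. If it is idle, then it is adjacent to a vertex of $B_0$.
\end{proof}

\begin{lemma}\label{le:segment-no}
If the instance is negative, then every support of the segment has a port minor in $\mathcal F\cup\{W_{m+1}\}$.
\end{lemma}

\begin{proof}
Let $G$ be a support. We consider the two outcomes of \cref{le:alternative}.

Suppose that $Z_\sigma$ is unserved. Then, each $z\in Z_\sigma$ has a neighbor in $A$ and a neighbor in $B_\sigma$. Take as branch sets $A$, $B_\sigma$, and the $m-1$ vertices of $Z_\sigma$. The sets $A$ and $B_\sigma$ are joined by an edge of the middle, so this is a model of $K_{m+1}$. Add the other component of $B-Z_\sigma$ to the branch set of the distinguished vertex that it follows or precedes on $B$. Now $a^-$ and $a^+$ lie in one branch set, and $b^-$ and $b^+$ lie in two other ones. Hence, $W_{m+1}$ is a port minor of $G$.

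Suppose that a helper $x$ is shared. Contract into $b^-$ the left slots and the part of $B$ before $B_0$. Likewise, contract into $b^+$ the right slots and the part of $B$ after $B_0$. Since $G[A]$ is connected, we can contract every other helper, along edges of $G[A]$, into a vertex of $\{a^-,a^+,x\}\cup V(A_0)$.

The resulting graph $L$ consists of the four ports, $x$, and the middle, so it has $2|V(M)|+5$ vertices. The images of $A$ and $B$ are disjoint and connected. Thus, $L$ is a link and a port minor of $G$. Moreover, $x$ is adjacent in $L$ to both $b^-$ and $b^+$.

Each of the two copies of $M$ in the middle contains a model of $T_k$ that witnesses its rank. Merge the root branch set containing the plus ports of the first copy with the one containing the minus ports of the second. Add $a^-$, $b^-$, and $x$ to the remaining root branch set of the first copy. Add $a^+$ and $b^+$ to the remaining root branch set of the second. All three sets are connected, and the edge $xb^+$ provides a new root edge. This is a model of $T_{k+1}$ showing that $L$ has rank at least $k+1$. Hence, $L\in\mathcal F$.
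\end{proof}

\begin{theorem}\label{th:caseI}
If a minor-closed class $\G$ contains all ladders but not all outerplanar graphs, then {\sc Two-Sided Hitting} reduces in polynomial time to {\sc $\G$-Support}, with a linear number of vertices and clusters.
\end{theorem}

\begin{proof}
Let $R=N(|\mathcal F|+1)$, which is a constant. Take $R$ disjoint segments and $R$ copies of $M$, and arrange them alternately, starting with $M$. Force the edges of the copies of $M$, and force the edges that join consecutive ports, as in a product.

If the instance is positive, then \cref{le:segment-yes,ob:links} give a support that is a minor of a power of $MW_m$, and hence belongs to $\G$.

Suppose that the instance is negative. Every support contains a subgraph $MG_1MG_2\cdots MG_R$, where each $G_i$ is a support of a segment. By \cref{le:segment-no}, some $N$ of the links $G_i$ have a common port minor in $\mathcal F\cup\{W_{m+1}\}$. By \cref{ob:links}, the support has one of the graphs in~\eqref{eq:N} as a minor, so it is not in $\G$.
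\end{proof}

\section{From Strips to General Classes}\label{se:general}

Let now $\G$ be a proper minor-closed class that contains all outerplanar graphs. The rank of repeatable links need no longer be bounded, so a single shared helper may do no harm. Instead, we spread many copies of the instance over an outerplanar frame, in such a way that many shared helpers create an additional apex vertex.

\subparagraph{Choice of the constants.}
Let $\alpha\geq0$ be maximum such that $K_\alpha+T_d\in\G$ for all $d$. Let $m\geq3$ be maximum such that $K_\alpha+T_d^m\in\G$ for all $d$. Both exist, since $\G$ misses a complete graph and $T_d^3=T_{d+1}$. By \cref{le:universal}, we can fix $d\geq1$ such that
\begin{equation}\label{eq:d}
K_{\alpha+1}+T_d\notin\G\qquad\text{and}\qquad K_\alpha+T_d^{m+1}\notin\G .
\end{equation}

\subparagraph{The frame.}
The \emph{frame} $F$ is obtained by gluing a \emph{left} and a \emph{right} copy of $T_{4d+1}$ along their root edges. It is maximal outerplanar, and its outer cycle $O$ is the union of the two terminal paths. We force all its edges.

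Each of the two copies contains $T_d\subseteq T_{2d}$. The $2^d$ subpaths of $O$ spanned by the terminal edges of $T_d$ are the \emph{zones} of that side. The $2^{2d}$ subpaths spanned by the terminal edges of $T_{2d}$ are its \emph{sectors}. Each zone is the union of $2^d$ sectors, whose ends induce a copy of $T_d$. Each sector has $2^{2d+1}$ edges, and at least $2^{2d}$ of them avoid its ends.

For each pair $\kappa=(s,s')$ of a left sector and a right sector, choose an edge $e_\kappa$ of $s$ and an edge $e'_\kappa$ of $s'$. We choose them so that they avoid the ends of their sectors and so that no edge is chosen twice. The graph $O-e_\kappa-e'_\kappa$ consists of two paths $A_\kappa$ and $B_\kappa$. Write $e_\kappa=ab$ and $e'_\kappa=a'b'$, with $a,a'\in A_\kappa$ and $b,b'\in B_\kappa$.

\subparagraph{The copies.}
For each pair $\kappa$, we add a \emph{copy} of the instance, which we say is \emph{located at} $s$ and at $s'$. The copy has its own helpers and its own slots. For each set $\sigma$, it also has a new vertex $p_\sigma$, called the \emph{anchor} of $\sigma$.

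Choose $z_\sigma\in Z_\sigma$ and force the edge $z_\sigma p_\sigma$. Force the edge $p_\sigma b$ if $\sigma$ is left, and the edge $p_\sigma b'$ if $\sigma$ is right. Let $U_\kappa$ be the set of helpers and anchors of the copy. For each set $\sigma$ and each $z\in Z_\sigma$, add the clusters
\begin{equation}\label{eq:clusters}
V(A_\kappa)\cup U_\kappa\cup\{z\}\qquad\text{and}\qquad V(B_\kappa)\cup\sigma\cup\{z\},
\end{equation}
where $\sigma$ is read as a set of helpers of this copy. Let $\cS$ be the resulting cluster system.

\begin{lemma}\label{le:frame-yes}
If the instance is positive, then $\cS$ has a support that is a minor of $T_D^m$ for some $D$.
\end{lemma}

\begin{proof}
We treat each copy separately. List the helpers of $X_L$ and the left anchors as $w_1,\dots,w_r$, so that each anchor $p_\sigma$ is next to the helper assigned to $\sigma$. This is possible, as no helper is assigned to more than two sets. Add the path $a,w_1,\dots,w_r$, and join each $w_i$ to $b$. Proceed in the same way at $a'b'$, with the remaining helpers and the right anchors. Finally, join every vertex of each slot $Z_\sigma$ to the helper assigned to $\sigma$.

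All forced edges are present. The two added paths connect $U_\kappa$ to $A_\kappa$, and every helper is adjacent to $b$ or to $b'$. Each $z\in Z_\sigma$ is adjacent to a helper in $\sigma$. Hence, all clusters in~\eqref{eq:clusters} are connected.

Each fan is added by repeatedly gluing triangles to outer edges, so the frame and the fans form a maximal outerplanar graph. If $x$ is assigned to $\sigma$, then $p_\sigma x$ is an outer edge of this graph, and different sets give different edges. Gluing the triangles $p_\sigma xz_\sigma$ therefore keeps the graph maximal outerplanar. The support is then obtained by gluing the $m$-cliques $Z_\sigma\cup\{x\}$ to the outer edges $z_\sigma x$, and \cref{le:universal} applies.
\end{proof}

\begin{lemma}\label{le:frame-no}
If the instance is negative, then every support of $\cS$ has $K_1+T_d$ or $T_d^{m+1}$ as a minor.
\end{lemma}

\begin{proof}
Let $G$ be a support with no $K_1+T_d$ minor. We give the following definitions for a sector $s$ of a left zone $Y$; they are symmetric on the right.
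\begin{itemize}
\item The \emph{territory} of $s$ consists of the internal vertices of $s$, and of the left anchors and left slots of all copies located at $s$.
\item The \emph{exterior} of $Y$ consists of $V(O)\setminus V(Y)$, and of the right anchors and right slots of all copies.
\item The sector $s$ \emph{escapes} if $G$ contains a path from its territory to the exterior of $Y$ whose internal vertices, if any, are helpers of copies located at $s$.
\end{itemize}
Territories and exteriors are connected by forced edges.

\emph{Every zone has a sector that does not escape.}
Suppose that all sectors $s_1,\dots,s_h$ of a zone $Y$ escape, where $s_i$ has ends $y_{i-1}$ and $y_i$. For each $i$, form a branch set from $y_{i-1}$, the territory of $s_i$, and the internal vertices of an escaping path of $s_i$. These sets are connected. They are also pairwise disjoint, because different sectors on one side have different copies located at them. Together with $\{y_h\}$, they form a model of $T_d$.

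The exterior of $Y$ is disjoint from this model and adjacent to all its branch sets: to $\{y_h\}$ by an edge of $O$, and to the others by the escaping paths. This gives a $K_1+T_d$ minor, a contradiction.

Call a zone $Y$ \emph{spoiled} if there is a model of $K_{m+1}$ in which the two ends of $Y$ lie in different branch sets, and which uses only vertices of $Y$ and of one copy located at a sector of $Y$.

\emph{Of any left zone and any right zone, at least one is spoiled.}
Choose a non-escaping sector in each of the two zones, and let $\kappa$ be the resulting pair. No helper of the copy $\kappa$ is shared, as otherwise these sectors would escape. By \cref{le:alternative}, this copy has an unserved slot $Z_\sigma$. By symmetry, assume that $\sigma$ is left. Let $Y$ be the left zone, and let $s$ be its chosen sector.

The path $Y$ contains $e_\kappa$ but not $e'_\kappa$. Hence, $Y\cap A_\kappa$ and $Y\cap B_\kappa$ are two paths joined by $e_\kappa$, and each contains one end of $Y$.

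Let $z\in Z_\sigma$. Since the slot is unserved, the second cluster in~\eqref{eq:clusters} gives $z$ a neighbor in $B_\kappa$. This neighbor lies in $Y$, as $s$ does not escape.

The first cluster in~\eqref{eq:clusters} gives a path $P_z$ from $z$ to $A_\kappa$ whose internal vertices are in $U_\kappa$. We claim that $P_z$ avoids the exterior of $Y$. Otherwise, take its first exterior vertex, and the last vertex before it that lies in the territory of $s$. The vertices between these two are neither left anchors nor right anchors, so they are helpers, and $s$ escapes. This proves the claim. In particular, $P_z$ ends in $Y\cap A_\kappa$.

Let $A^*$ consist of $Y\cap A_\kappa$ and the internal vertices of all paths $P_z$. Then $A^*$, $Y\cap B_\kappa$, and the $m-1$ vertices of $Z_\sigma$ are the branch sets of a model of $K_{m+1}$. Hence, $Y$ is spoiled.

It follows that all left zones are spoiled or all right zones are spoiled. The models for different zones on one side use different copies, so they can meet only in common ends of zones. Merge the branch sets that contain a common end. As the ends of the zones on that side induce $T_d$, we obtain a model of $T_d^{m+1}$.
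\end{proof}

\begin{theorem}\label{th:caseII}
If a proper minor-closed class $\G$ contains all outerplanar graphs, then {\sc Two-Sided Hitting} reduces in polynomial time to {\sc $\G$-Support}, with a linear number of vertices and clusters.
\end{theorem}

\begin{proof}
Add $\alpha$ new vertices to $\cS$, and force the edges from each of them to all other vertices. The supports of the new system are exactly the graphs $K_\alpha+G$, where $G$ is a support of $\cS$. If the instance is positive, then one of them is in $\G$, by \cref{le:frame-yes} and the choice of $m$. If it is negative, then none is in $\G$, by \cref{le:frame-no} and~\eqref{eq:d}. The size bound holds because $\alpha$, $m$, the frame, and the number of copies depend only on $\G$.
\end{proof}

\subparagraph{Proof of \cref{th:main}.}
The problem is in NP. One of \cref{th:caseI,th:caseII} applies to $\G$. Combined with \cref{le:hitting}, it gives a polynomial-time reduction from {\sc 3-Sat} in which the number of vertices and clusters is linear in the size of the formula. This proves NP-hardness. The lower bound follows from the Sparsification Lemma~\cite{ipz}, by which the Exponential Time Hypothesis excludes $2^{o(N)}$-time algorithms for formulas of size $N$.

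\section{Graph-Width Parameters on the Two Sides of the Threshold}\label{se:algorithm}

Ladders are outerplanar and have path-width at most $2$. Hence, \cref{th:main} applies to the following classes, among others: outerplanar graphs; graphs of tree-width at most $k$, or of path-width at most $k$, for every $k\geq2$; graphs embeddable in a fixed surface; and $H$-minor-free graphs, for every $H$ that is not a minor of a ladder. We now show that bounded $2$-treedepth behaves differently.

\subparagraph{Dominated vertices.}
For a cluster system $\cS=(V,\cC)$, let $\tau(\cS)$ be the minimum $2$-treedepth of a support. For $U\subseteq V$, let $\cS[U]$ be the system on $U$ whose clusters are the non-empty sets $S\cap U$ with $S\in\cC$. For $w\in V$, let $\cS\setminus w$ be the system on $V\setminus\{w\}$ whose clusters are those of $\cS$ that avoid $w$.

Clusters of size one impose no constraint, and we ignore them. A vertex $u$ is \emph{dominated} by a vertex $v\neq u$ if every cluster that contains $u$ also contains $v$. The next lemma shows that such a vertex never helps to reduce the $2$-treedepth.

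\begin{lemma}\label{le:dominated}
If $u$ is dominated by $v$, then $\tau(\cS[V\setminus\{u\}])\leq\tau(\cS)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Let $G$ be a support with $\tdt(G)=\tau(\cS)=k$.

Suppose first that $G$ is a single block, and choose $w$ with $\tdt(G-w)=k-1$. If $w\in\{u,v\}$, take $G-u-v$ and add $v$ as a vertex adjacent to all others. The clusters that contain $v$ are connected through $v$, and the other clusters avoid both $u$ and $v$.

If $w\notin\{u,v\}$, then $G-w$ is a support of $\cS\setminus w$, in which $u$ is still dominated by $v$. By induction, $(\cS\setminus w)[V\setminus\{w,u\}]$ has a support of $2$-treedepth at most $k-1$. We add $w$ to it as a vertex adjacent to all others. In both cases, we obtain a support of $\cS[V\setminus\{u\}]$ of $2$-treedepth at most $k$.

Suppose now that $G$ has several blocks. If $u$ and $v$ lie in different components, then $u$ is in no cluster, and $G-u$ is the required support. Otherwise, let $B$ be the block containing the first edge of a path from $u$ to $v$, and let $c$ be the last vertex of this path in $B$. Then $c\neq u$, and every path from $u$ to $v$ contains $c$. Hence, every cluster that contains $u$ contains $c$.

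A connected subgraph of $G$ meets $B$ in a connected subgraph, if at all. Thus, $B$ is a support of $\cS[V(B)]$, in which $u$ is dominated by $c$. By induction, $\cS[V(B)\setminus\{u\}]$ has a support $B'$ with $\tdt(B')\leq k$.

Obtain $G'$ from $G$ by replacing $B$ with $B'$ and by replacing each edge $ux$ not in $B$ with $cx$. The parts of $G$ that hung from $B$ at $u$ now hang from $B'$ at $c$. So every block of $G'$ is isomorphic to a block of $B'$ or of $G$, and $\tdt(G')\leq k$. Each cluster, with $u$ removed, is connected in $G'$. Indeed, its part in $B'$ is connected, and its parts that were attached at $u$ are now attached at $c$, which belongs to the cluster.
\end{proof}

\subparagraph{Splits.}
A \emph{split} of $\cS$ is a pair $(V_1,V_2)$ of proper subsets of $V$ with $V_1\cup V_2=V$ and $|V_1\cap V_2|\leq1$, such that every cluster that meets both $V_1\setminus V_2$ and $V_2\setminus V_1$ also meets $V_1\cap V_2$. We can find a split, if one exists, by computing the connected components of the hypergraph $\cS$ and of the hypergraphs $\cS\setminus c$, for all $c\in V$.

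\begin{lemma}\label{le:recurrence}
If $(V_1,V_2)$ is a split of $\cS$, then $\tau(\cS)=\max\{\tau(\cS[V_1]),\tau(\cS[V_2])\}$. If $V\neq\emptyset$ and $\cS$ has no split, then $\tau(\cS)=1+\min_{w\in V}\tau(\cS\setminus w)$.
\end{lemma}

\begin{proof}
Let $(V_1,V_2)$ be a split. The union of a support of $\cS[V_1]$ and a support of $\cS[V_2]$ is a support of $\cS$, and each of its blocks is a block of one of the two. This proves one inequality.

For the other, it suffices by symmetry to show that $\tau(\cS[V_1])\leq\tau(\cS)$. If $V_1\cap V_2=\emptyset$, restrict an optimal support to $V_1$. If $V_1\cap V_2=\{c\}$, discard all clusters that are contained in $V_2$. This does not increase $\tau$, and it changes $\cS[V_1]$ by at most a cluster of size one. Every vertex of $V_2\setminus V_1$ is now dominated by $c$, and we remove these vertices one at a time by \cref{le:dominated}.

Suppose that there is no split. Then, every support $G$ is a single block, since a cutvertex or a disconnection of $G$ would give a split. As $G-w$ is a support of $\cS\setminus w$, we get $\tau(\cS)\geq1+\min_w\tau(\cS\setminus w)$. Conversely, adding $w$ to a support of $\cS\setminus w$, as a vertex adjacent to all others, gives a support of $\cS$.
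\end{proof}

\subparagraph{Proof of \cref{th:algorithm}.}
We test recursively whether $\tau(\cS)\leq k$. We accept if $V=\emptyset$, and otherwise reject if $k=0$. If neither case applies, we split $\cS$ repeatedly until no piece has a split. An easy induction shows that a system with $n\geq2$ vertices yields at most $2n-2$ pieces.

By \cref{le:recurrence}, we must accept if and only if each piece $\cS'$ has a vertex $w$ with $\tau(\cS'\setminus w)\leq k-1$. Hence, each call makes at most $2n^2$ recursive calls, the recursion has depth at most $k$, and the total time is $n^{O(k)}c$. The proof of \cref{le:recurrence} shows how to assemble a support from the successful calls.

\subparagraph{Proof of \cref{co:threshold}.}
If a minor-closed class misses a ladder, then by \cref{th:ladder} it is contained in the class of graphs of $2$-treedepth at most $k$, for some $k$. This class is proper and minor-closed, and \cref{th:algorithm} applies to it. If a class contains all ladders, then \cref{th:main} applies to every proper minor-closed class that contains it.

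\section{Conclusions}

We determined how far polynomial-time algorithms for connecting overlapping clusters extend among proper minor-closed classes. No such class that contains all ladders admits one, unless $\mathrm P=\mathrm{NP}$, and every other minor-closed class is contained in one that does. In particular, finding an outerplanar support and finding a support of tree-width~$2$ are both NP-hard.

Two questions remain. First, \cref{co:threshold} does not classify each class that misses a ladder, since an algorithm for a class need not give one for its subclasses. Second, the reductions in \cref{se:ladders,se:general} use large clusters. We do not know whether outerplanar supports can be found in polynomial time when all clusters have bounded size; for tree-width~$2$, \cref{th:small} rules this out unless $\mathrm P=\mathrm{NP}$.

\end{document}
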